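# Bloom and product BMO commutator estimates without kernel assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-weight upper bound for $[T_1,[T_2,\dots[b,T_k]]]$ is known when every $T_i$ is a multi-parameter Calderón–Zygmund operator. We extend it in three directions to operators assumed only to satisfy one-weight estimates. If $k=1$, the operator may be arbitrary, with any number of parameters. For every $k$, one factor may be an arbitrary one-parameter operator. If the two weights are equal or close, any number of factors may be of this kind. We also prove the full two-weight bound with any number of rough singular integrals.

## 1. Introduction

Let $\mathbb R^d=\mathbb R^{d_1}\times\dots\times\mathbb R^{d_m}$, let $\mathcal I=\{\mathcal I_1,\dots,\mathcal I_k\}$ be a partition of $\{1,\dots,m\}$, and let $T_i$ be a linear operator acting in the variables $\mathcal I_i$. The classes $A_p$ are defined using rectangles, that is, products of cubes. Fix $1<p<\infty$ and $\mu,\lambda\in A_p$, and put $\nu=\mu^{1/p}\lambda^{-1/p}$. We study the inequality

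$$\big\|[T_1,[T_2,\dots[b,T_k]]]\big\|_{L^p(\mu)\to L^p(\lambda)}\lesssim\|b\|_{\mathrm{bmo}^{\mathcal I}(\nu)}.\tag{1}$$

The little product BMO norm on the right is recalled in Section 2.

### Previous results

Building on [Bl, DO, OPS, HPW, LMV], Airta [A] proved (1) for Calderón–Zygmund operators (CZOs) that are paraproduct free or have at most two parameters. Airta, Li, Martikainen and Vuorinen [ALMV] removed this restriction. Their theorem, for all multi-parameter CZOs with Hölder kernels, is the most general one I know. For two parameters, Airta, Martikainen and Vuorinen [AMV] weakened the kernel regularity to the $\mathrm{Dini}_{3/2}$ condition. Limani and Pott [LP] treated bi-commutators in which one factor is a sparse operator.

For abstract operators I know of results only when $k=1$. If $\mu=\lambda$, the conjugation method applies [CRW, ABKP, BMMST]. In one parameter, weighted estimates imply sparse domination, and Laukkarinen and Lorist [LL] showed that sparse domination implies convex body domination. Together with the matrix argument of [IPT], this gives a route to the case $m=k=1$, for which I claim no novelty.

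### The new result

Let $\mathcal W$ be the class of linear operators $T$ on a given product space such that

$$\|Tf\|_{L^2(w)}\le C_T([w]_{A_2})\,\|f\|_{L^2(w)}\qquad\text{for all }w\in A_2,$$

for some increasing function $C_T$. No kernel is assumed. In one parameter, $\mathcal W$ contains Dini CZOs, rough singular integrals, the critical Bochner–Riesz operator and linearized Carleson operators. It is an algebra containing the bounded multiplication operators.

Below, "CZO" means a CZO in the sense of Ou [O], with any number of parameters. A *rough singular integral* on $\mathbb R^{d_j}$ is convolution with $\mathrm{p.v.}\,\Omega(x/|x|)|x|^{-d_j}$, where $\Omega$ is bounded and has mean zero. To define the commutator we assume, qualitatively, that $b\in L^{1+}_{\rm loc}:=\bigcup_{s>1}L^s_{\rm loc}$.

**Theorem 1.** *Inequality (1) holds for all $\mu,\lambda\in A_p$ in each of the following cases.*

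* **(a)** *$k=1$, and $T_1\in\mathcal W$ has any number of parameters.*
* **(b)** *The $T_i$ are CZOs, except that one of them may be any one-parameter operator in $\mathcal W$.*
* **(c)** *Each $T_i$ is a CZO or a rough singular integral.*

*It also holds in the following case.*

* **(d)** *Each $T_i$ is a CZO or any one-parameter operator in $\mathcal W$, and $\mu=\lambda$. More generally, it suffices that $\nu^\kappa\in A_2$, where $\kappa<\infty$ depends only on $d$, $p$ and an upper bound for $[\mu]_{A_p}$ and $[\lambda]_{A_p}$.*

Each of (b) and (c) strictly contains the theorems of [A] and [ALMV], which are not used in the proof. Part (d) is the product BMO counterpart of the Coifman–Rochberg–Weiss principle that weighted estimates imply commutator estimates. To my knowledge it is new even on unweighted $L^2(\mathbb R\times\mathbb R)$.

I do not prove (1) for all pairs of weights when two factors are arbitrary. Nor do I treat an arbitrary multi-parameter factor when $k\ge2$.

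## 2. Conventions

We write $\langle f,g\rangle=\int fg$ and $T^t$ for the transpose. Averages are $\langle f\rangle_Q$, and $\|f\|_{q,Q}=\langle|f|^q\rangle_Q^{1/q}$. Put $\lambda'=\lambda^{1-p'}$. The strong maximal operator is $M$, its version in the variables $A$ is $M^A$, and $M_rf=(M|f|^r)^{1/r}$. Infima over sets are essential infima. Constants depend on weights only through bounds for their characteristics.

We use the following standard facts.

* A weight is in product $A_p$ if and only if it is in $A_p$ uniformly in each variable.
* The reverse Hölder, weighted Fefferman–Stein and weighted dyadic Littlewood–Paley inequalities hold.
* In one parameter, $M_rf\in A_1$ uniformly for fixed $r>1$.
* *Extrapolation* [CMP]. If $\|F\|_{L^q(w)}\lesssim\|G\|_{L^q(w)}$ for one $q\in(1,\infty)$ and all $w\in A_q$, then the same holds for every $q\in(1,\infty)$.
* *$A_\infty$ extrapolation* [CMP]. If $\|F_j\|_{L^q(w)}\lesssim\|G_j\|_{L^q(w)}$ for one $q\in(0,\infty)$, all $j$ and all $w\in A_\infty$, then $\|(F_j)\|_{L^1(w;\ell^2)}\lesssim\|(G_j)\|_{L^1(w;\ell^2)}$ for all $w\in A_\infty$.
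* There are finitely many product dyadic grids $\mathcal D^\xi$ such that every rectangle lies in a rectangle of some $\mathcal D^\xi$ with comparable sides. We write $S_\xi$ for the square function of $\mathcal D^\xi$.

**The norm.** Let $v$ be a set of parameters and $P$ a dyadic rectangle in the variables $v$. Put

$$\varphi_P=|P|^{-1/2}\langle\varphi,h_P\rangle_v,\qquad S^v\varphi=\Big(\sum_P1_P|\varphi_P|^2\Big)^{1/2}.$$

Thus $\varphi_P$ is a function of the remaining variables. Haar signatures are suppressed, since they contribute only bounded factors.

Following [A], $\|b\|_{\mathrm{bmo}^{\mathcal I}(\nu)}$ is the least constant $C$ in

$$|\langle b,\varphi\rangle|\le C\|S^v\varphi\|_{L^1(\nu)}.\tag{2}$$

Here $v$ contains exactly one parameter from each $\mathcal I_i$, and the grids are arbitrary. We require (2) only for bounded, compactly supported $\varphi$ with a finite Haar expansion in the variables $v$.

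By taking conditional expectations, (2) extends to finite sums of bounded, compactly supported functions that, in each variable of $v$, are supported in a dyadic cube and have mean zero. We normalize $\|b\|_{\mathrm{bmo}^{\mathcal I}(\nu)}=1$.

**The commutator form.** Put $\Phi_T(f,g)=g\,Tf-f\,T^tg$ and $T_A=\prod_{i\in A}T_i$. The bilinear form of the commutator in (1) is $\pm\langle b,\Phi(f,g)\rangle$, where

$$\Phi(f,g)=(\Phi_{T_1}\otimes\dots\otimes\Phi_{T_k})(f,g)=\sum_{A\subset\{1,\dots,k\}}(-1)^{k-|A|}\,T_Af\cdot T^t_{A^c}g .$$

Let $f,g$ be bounded and supported in a rectangle $B$. Then $\Phi(f,g)$ is supported in $B$, lies in every $L^q$ with $q<\infty$, and has mean zero in each group of variables $\mathcal I_i$.

The terms of the form are $\pm\langle T_{A^c}(b1_BT_Af),g\rangle$. They are continuous in $f,g\in L^q(B)$ for large $q$, and in each $T_i$ under weak operator convergence on the $L^q$ spaces. We may therefore insert representations of the $T_i$ one at a time. We may also take $f,g$ to be *step functions*, meaning finite linear combinations of indicators of dyadic rectangles.

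## 3. Arbitrary one-parameter operators

In this section $T\in\mathcal W$ has one parameter. Consider Lerner's grand maximal truncation [L],

$$\mathcal M_qf(x)=\sup_{Q\ni x}\|T(1_{(2Q)^c}f)\|_{q,Q}.$$

**Lemma 2.** *For all $p,q\in(1,\infty)$ and $w\in A_p$, the operator $\mathcal M_q$ is bounded on $L^p(w)$.*

*Proof.* By openness of $A_p$ and Marcinkiewicz interpolation, it suffices to prove the weak type bound for bounded, compactly supported $f$. Choose $r>1$ with $w\in A_{p/r}$, and put $s=pq$.

If $V\in A_1$, then $wV^{p-s}\in A_s$. Indeed, $\langle wV^{p-s}\rangle_Q\le\langle w\rangle_Q(\inf_QV)^{p-s}$, and Hölder's inequality gives

$$\big\langle(wV^{p-s})^{-1/(s-1)}\big\rangle_Q^{s-1}\le\big\langle w^{-1/(p-1)}\big\rangle_Q^{p-1}\langle V\rangle_Q^{s-p}.$$

Taking $V=M_rh$, we obtain

$$\int|Th|^s(M_rh)^{p-s}w\lesssim\int|h|^s(M_rh)^{p-s}w\le\int|h|^pw.\tag{3}$$

Let $Z\subset\{\mathcal M_qf>t,\ M_rf\le t\}$ be compact. Vitali's lemma gives finitely many cubes $Q$ meeting $Z$ such that the cubes $2Q$ are disjoint, the cubes $6Q$ cover $Z$, and $\|T(1_{(2Q)^c}f)\|_{q,Q}>t$. Take independent uniform variables $\varepsilon_Q\in\{0,1\}$ and set

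$$f_\varepsilon=1_{(\bigcup2Q)^c}f+2\sum_Q\varepsilon_Q1_{2Q}f .$$

Conditionally on $\varepsilon_Q=0$, the mean of $f_\varepsilon$ is $1_{(2Q)^c}f$. On that event $f_\varepsilon$ vanishes on $2Q$. Since $Q$ meets $Z$, it follows that $M_rf_\varepsilon\lesssim t$ on $Q$. The $A_p$ condition and Jensen's inequality give

$$t^sw(Q)\lesssim\int_Q|T(1_{(2Q)^c}f)|^sw\lesssim t^{s-p}\,\mathbb E\int_Q|Tf_\varepsilon|^s(M_rf_\varepsilon)^{p-s}w .$$

Summing over $Q$ and using (3), we get $t^pw(Z)\lesssim\int|f|^pw$. The set $\{M_rf>t\}$ satisfies the same bound. ∎

For $1<r<2$ put $W_Tf=M_r(|f|+\mathcal M_{r'}f)$. For $f\neq0$ this is an $A_1$ weight with uniform constant. The operator $W_T$ is bounded on $L^p(w)$ whenever $p>r$ and $w\in A_{p/r}$. Lemma 2 on $L^r$ gives

$$\|Th\|_{r',Q}\le\inf_Q\mathcal M_{r'}h\lesssim|Q|^{-1/r}\|h\|_r\qquad\text{if }h=0\text{ on }2Q.\tag{4}$$

Consequently, if $2Q\subset E\subset5Q$, then

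$$\|T(1_{E^c}f)\|_{r',Q}\lesssim\inf_Q(\mathcal M_{r'}f+M_rf)\lesssim\inf_QW_Tf.\tag{5}$$

**Proposition 3.** *Let $f,g$ be bounded with compact support. There are numbers $\gamma_Q=\gamma_Q(f,g)\ge0$, indexed by dyadic cubes, such that*

$$\sum_Q\gamma_Q1_Q\le2\,W_Tf\cdot W_{T^t}g$$

*and, for every $\beta\in L^{1+}_{\rm loc}$,*

$$|\langle\beta,\Phi_T(f,g)\rangle|\lesssim\sum_Q\gamma_Q\,O_Q(\beta),\qquad\text{where }O_Q(\beta)=\int_{3Q}|\beta-\langle\beta\rangle_{3Q}|.$$

*Proof.* Assume $f,g\ne0$. Put $W=W_Tf$, $V=W_{T^t}g$ and $\tau(Q)=\inf_{3Q}WV$. With $\hat Q$ the parent of $Q$, define

$$\gamma_Q=\sum_{n\in\mathbb Z:\ \tau(\hat Q)\le2^n<\tau(Q)}2^n .$$

Since $\tau$ increases as cubes shrink, the first assertion follows by summing a geometric series.

*Partitions.* Fix $L$. Let $\mathcal Q_n$ consist of the maximal dyadic cubes among those that have either $\ell(Q)=2^{-L}$, or $\ell(Q)>2^{-L}$ and $\tau(Q)>2^n$. Maximal cubes exist because $WV\in L^1$. Each $\mathcal Q_n$ is a partition, and $\mathcal Q_{n+1}$ refines $\mathcal Q_n$. Let $\mathcal Q_n^+$ be the set of its cubes with side greater than $2^{-L}$. Since $W,V\in A_1$,

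$$\inf_QW\cdot\inf_QV\lesssim\tau(\hat Q)\le2^n\qquad(Q\in\mathcal Q_n).\tag{6}$$

Write $Q\sim Q'$ if the closures meet. Suppose $Q\sim Q'$ in $\mathcal Q_n$ and $\ell(Q')\le\ell(Q)/4$. Then $3\hat Q'\subset3Q$, so $\tau(\hat Q')\ge\tau(Q)>2^n$, contradicting maximality. Neighbouring cubes therefore have side ratio at most $2$, and $Q^*=\bigcup_{Q'\sim Q}Q'$ satisfies $2Q\subset Q^*\subset5Q$.

Put $\beta_n=\sum_{Q\in\mathcal Q_n}\langle\beta\rangle_Q1_Q$ and

$$u_n=\sum_{Q\in\mathcal Q_n}1_Q\big[g\,T(1_{(Q^*)^c}f)-f\,T^t(1_{(Q^*)^c}g)\big].$$

If a function $\alpha$ takes the constant value $\alpha(Q)$ on each $Q\in\mathcal Q_n$, then

$$\langle\alpha,u_n\rangle=\sum_{Q\not\sim Q'}\big(\alpha(Q)-\alpha(Q')\big)\langle T(1_{Q'}f),1_Qg\rangle.\tag{7}$$

*Telescoping.* We have

$$\langle\beta_{n+1},u_{n+1}\rangle-\langle\beta_n,u_n\rangle=\langle\beta_{n+1}-\beta_n,u_{n+1}\rangle+\langle\beta_n,u_{n+1}-u_n\rangle .$$

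By (5) and (6), $|\int_Pu_{n+1}|\lesssim2^n|P|$ for $P\in\mathcal Q_{n+1}$. The first term on the right is therefore $\lesssim2^n\sum_{Q\in\mathcal Q_n^+}O_Q(\beta)$.

By (7), the second term equals

$$\sum_{Q\sim Q'\text{ in }\mathcal Q_n}(\langle\beta\rangle_Q-\langle\beta\rangle_{Q'})\sum_{P\in\mathcal Q_{n+1},\,P\subset Q}\langle T(1_{Q'\setminus P^*}f),1_Pg\rangle .$$

Apply (5) to $1_{Q'}f$. The modulus of the inner sum is then at most a constant times

$$\Big(\sup_{P\subset Q}\inf_PV\Big)\int_Q(\mathcal M_{r'}+M_r)(1_{Q'}f)\lesssim\Big(\sup_{P\subset Q}\inf_PV\Big)|Q|\,\|f\|_{r,Q'}\lesssim2^n|Q|.$$

The first step uses the weak type $(r,r)$ of both maximal operators. The second uses $\|f\|_{r,Q'}\lesssim\inf_PW$ and (6).

The inner sum vanishes if both $Q$ and $Q'$ have side $2^{-L}$. Otherwise the larger of them, $Q''$, lies in $\mathcal Q_n^+$, and $|Q|\,|\langle\beta\rangle_Q-\langle\beta\rangle_{Q'}|\lesssim O_{Q''}(\beta)$. Each cube has boundedly many neighbours, so the second term obeys the same bound as the first.

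*Limits.* The function $WV$ is locally bounded below. Hence the cubes of $\mathcal Q_n$ meeting the supports of $f$ and $g$ become arbitrarily large as $n\to-\infty$, and eventually $u_n=0$. For large positive $n$, all cubes of $\mathcal Q_n$ have side $2^{-L}$. For such $n$ we have thus proved $|\langle\beta_n,u_n\rangle|\lesssim\sum_Q\gamma_QO_Q(\beta)$. Moreover,

$$\langle\beta,\Phi_T(f,g)\rangle-\langle\beta_n,u_n\rangle=\langle\beta-\beta_n,\Phi_T(f,g)\rangle+\sum_{Q\sim Q'}(\langle\beta\rangle_Q-\langle\beta\rangle_{Q'})\langle T(1_{Q'}f),1_Qg\rangle .$$

Let $L\to\infty$. The first term tends to zero because $\beta\in L^{1+}_{\rm loc}$. The second does too, because $|\langle T(1_{Q'}f),1_Qg\rangle|\lesssim|Q|\,\|f\|_\infty\|g\|_\infty$ and translations are continuous in $L^1_{\rm loc}$. ∎

We record how the oscillations are tested. Let $e=\overline{\operatorname{sgn}}(\beta-\langle\beta\rangle_{3Q})$ and $a=1_{3Q}(e-\langle e\rangle_{3Q})$. Choose $\tilde Q\in\mathcal D^\xi$ containing $3Q$ and of comparable size. Then

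$$O_Q(\beta)=\langle\beta,a\rangle,\qquad\|S_\xi a\|_{L^1(w)}\lesssim w(Q)\quad(w\in A_\infty).\tag{8}$$

Indeed, $S_\xi a$ is supported in $\tilde Q$ and $\|S_\xi a\|_{q,\tilde Q}\lesssim_q1$ for all $q<\infty$, so the reverse Hölder inequality applies.

## 4. Proof of Theorem 1(a)

We may assume that $b$ is real. Fix $j$ and write $x=(x_j,x')$. Test (2) with the functions $a$ from (8), multiplied by indicators of bounded sets in $x'$. This gives $O_Q(b(\cdot,x'))\lesssim\int_Q\nu(\cdot,x')$ for almost every $x'$ and all dyadic $Q$.

By Proposition 3, every one-parameter operator $R\in\mathcal W$ therefore satisfies

$$|\langle[b(\cdot,x'),R]f,g\rangle|\lesssim\int W_Rf\cdot W_{R^t}g\cdot\nu(\cdot,x').$$

This holds uniformly for linear $R$ with $|Rh|\le Mh$. Choosing $r$ close to $1$ and linearizing, we find that

$$C^jh(x)=\sup_{Q\ni x_j}\frac1{|Q|}\int_Q|b(x)-b(y_j,x')|\,|h(y_j,x')|\,dy_j$$

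maps $L^q(w)$ to $L^q(w\nu^{-q})$ whenever both weights are in $A_q$. For such $w$, the operator

$$\tilde Mh=\sum_{j=1}^m\big(M^jh+\nu^{-1}M^j(\nu h)+\nu^{-1}C^jh\big)$$

is bounded on $L^q(w)$.

We have $\mu\nu^{-p}=\lambda\in A_p$ and $\lambda'\nu^{-p'}=\mu^{1-p'}\in A_{p'}$. By the reverse Hölder inequality, there are $\rho_0>1$ and $B<\infty$ such that $\tilde M$ has norm at most $B$ on both $L^{\rho p}(\mu)$ and $L^{\rho p'}(\lambda')$, for all $1\le\rho\le\rho_0$.

Following Rubio de Francia, set

$$F=\sum_{l\ge0}(2B)^{-l}\tilde M^l(|f|^{1/\rho}),\qquad G=\sum_{l\ge0}(2B)^{-l}\tilde M^l(|g|^{1/\rho}).$$

Then $|f|\le F^\rho$, $\|F^\rho\|_{L^p(\mu)}\lesssim\|f\|_{L^p(\mu)}$ and $\tilde MF\le2BF$. The corresponding statements hold for $G$. For every real $c$,

$$M^j\big((\nu+|b-c|)F\big)\le M^j(\nu F)+C^jF+|b-c|\,M^jF\le2B(\nu+|b-c|)F .$$

This $A_1$ inequality is preserved by positive multiples and countable infima. Taking infima over rational $c$, define

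$$e_t^+=\inf_{c<t}\frac{\nu+|b-c|}{t-c}=\min\Big(1,\frac{\nu}{(t-b)_+}\Big),\qquad e_t^-=\inf_{c>t}\frac{\nu+|b-c|}{c-t}=\min\Big(1,\frac{\nu}{(b-t)_+}\Big).$$

Thus $e_t^\pm F$ and $e_t^\pm G$ are $A_1$ weights in each variable, with constant $2B$. Fix $\rho\in(1,\rho_0]$, depending on $B$, so that their $\rho$-th powers are uniformly in $A_1$.

Suppose $|f_1|\le F_1\in A_1$ and $|g_1|\le G_1\in A_1$. Then $G_1/F_1\in A_2$, and boundedness of $T=T_1$ on $L^2(G_1/F_1)$ gives $|\langle Tf_1,g_1\rangle|\lesssim\int F_1G_1$. Now

$$\langle1_{\{b>t\}},\Phi_T(f,g)\rangle=\langle T(1_{\{b\le t\}}f),1_{\{b>t\}}g\rangle-\langle T(1_{\{b>t\}}f),1_{\{b\le t\}}g\rangle .$$

Since $e_t^+=1$ on $\{b\ge t\}$ and $e_t^-=1$ on $\{b\le t\}$, both terms are $O\big(\int(e_t^+e_t^-FG)^\rho\big)$.

The function $\Phi_T(f,g)$ has mean zero, so the layer cake formula gives

$$|\langle b,\Phi_T(f,g)\rangle|\lesssim\int(FG)^\rho\int_{\mathbb R}\min\Big(1,\frac\nu{|t-b|}\Big)^\rho dt\,dx=2\rho'\int F^\rho G^\rho\,\nu .$$

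By Hölder's inequality this is $\lesssim\|f\|_{L^p(\mu)}\|g\|_{L^{p'}(\lambda')}$. ∎

## 5. The Calderón–Zygmund factors

### Model operators

Let $Y$ be a product space whose parameters are split into sets $\mathcal J_0,\mathcal J_1,\mathcal J_2$, possibly empty. We use $I,J,K$ for dyadic rectangles in the variables $\mathcal J_0$, $K'$ for those in $\mathcal J_1$, and $K''$ for those in $\mathcal J_2$.

A *model operator* of complexity $(\mathbf k,\mathbf l)$ is a sum $U=\sum_\gamma U_\gamma$ over $\gamma=(I,J,K',K'')$ with common ancestor $I^{(\mathbf k)}=J^{(\mathbf l)}=:K$, where

$$U_\gamma f=\frac{|I|^{1/2}|J|^{1/2}}{|K|}\,a^{I,J}_{K'\times K''}\Big\langle f,h_I\otimes h_{K'}\otimes\frac{1_{K''}}{|K''|}\Big\rangle\,h_J\otimes\frac{1_{K'}}{|K'|}\otimes h_{K''}.$$

For each $I,J$, the sequence $a^{I,J}$ has product BMO norm at most $1$. If $\mathcal J_1=\mathcal J_2=\emptyset$, this means $|a^{I,J}|\le1$. We use this condition only through $H^1$–BMO duality:

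$$\sum_R|a_R^{I,J}|\,|R|^{1/2}|c_R|\lesssim\Big\|\Big(\sum_R|c_R|^21_R\Big)^{1/2}\Big\|_1.\tag{9}$$

Ou's representation theorem [O] states that a CZO is an average, over dyadic grids, of sums

$$C\sum_{\mathbf k,\mathbf l}2^{-\delta(|\mathbf k|+|\mathbf l|)}U^{\mathbf k,\mathbf l}.$$

Here $\delta>0$, and each $U^{\mathbf k,\mathbf l}$ is a sum of boundedly many model operators; see also [ALMV, §5]. By Section 2, it suffices to treat model operators with finitely many terms. Losses of size $C_\epsilon2^{\epsilon(|\mathbf k|+|\mathbf l|)}$, with $\epsilon$ arbitrarily small, are harmless.

Put $R_\gamma=K\times K'\times K''$. For a family $F=(F_{I\times K'})$ of nonnegative functions on $Y$, define

$$c_\gamma(F)=\frac{|I|}{|K|}\,\frac{|a^{I,J}_{K'\times K''}|}{|K'\times K''|^{1/2}}\,\langle F_{I\times K'}\rangle_{I\times K'\times K''},$$

$$\Gamma_KF=\max_J\Big(\sum_{K''}\Big(\sum_{I,K'}c_\gamma(F)1_{R_\gamma}\Big)^2\Big)^{1/2},\qquad\Gamma F=\Big(\sum_K(\Gamma_KF)^2\Big)^{1/2}.$$

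**Lemma 4.** *For $w\in A_2$ and $\epsilon>0$, we have $\|\Gamma F\|_{L^2(w)}\lesssim_\epsilon2^{\epsilon|\mathbf l|}\|F\|_{L^2(w;\ell^2)}$.*

*Proof.* In the variables $\mathcal J_1\cup\mathcal J_2$, set

$$\Pi^{I,J}H=\Big(\sum_{K''}\Big(\sum_{K'}\frac{|a^{I,J}_{K'\times K''}|}{|K'\times K''|^{1/2}}\langle H_{K'}\rangle_{K'\times K''}1_{K'\times K''}\Big)^2\Big)^{1/2}.$$

Pair the inner sums with nonnegative functions $G_{K''}$. By (9), the result is $\lesssim\int\|(MH_{K'})\|_{\ell^2}\|(MG_{K''})\|_{\ell^2}$. Hence $\Pi^{I,J}$ maps $L^q(w;\ell^2)$ to $L^q(w)$, uniformly in $I,J$, for $w\in A_q$.

For fixed $I$ there are at most $2^{d|\mathbf l|}$ choices of $J$. So $\max_J\Pi^{I,J}$ has norm $\lesssim_q2^{d|\mathbf l|/q}$ on these spaces. Extrapolation gives the same bound with exponent $2$. By Minkowski's inequality,

$$\Gamma_KF\le1_K\Big\langle\sum_I1_I\max_J\Pi^{I,J}\big((F_{I\times K'})_{K'}\big)\Big\rangle_K ,$$

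where the average is taken in the variables $\mathcal J_0$. Averaging over $K$ is bounded on $L^2(w)$. Square, sum over $K$, and take $q$ large. ∎

For $F=(|\Delta_{I\times K'}f|)$ we have $|U_\gamma f|\le c_\gamma(F)1_{J\times K'\times K''}$, and hence $S^{\mathcal J_0\cup\mathcal J_2}Uf\lesssim\Gamma F$. In particular $U\in\mathcal W$, with constant $O_\epsilon(2^{\epsilon|\mathbf l|})$.

### Dominated bilinear maps

Let $v$ be a set of parameters of $Y$, and write $y=(y_v,z)$. Call a bilinear map $\Psi$ on step functions *$v$-dominated with constant $C$* if it has the following properties. First, $\Psi(f,g)$ is a step function with a finite Haar expansion in $y_v$. Second,

$$\Psi(f,g)_P(z)=\iint\Lambda f(a)\,\Lambda'g(a')\,d\sigma_{P,z}(a,a'),\tag{10}$$

where $a,a'$ range over $Y\times\mathbb N$, and for all $F,G\ge0$ the measures $\sigma_{P,z}$ satisfy

$$\Big(\sum_P1_P(y_v)\Big(\iint F(a)G(a')\,d|\sigma_{P,z}|\Big)^2\Big)^{1/2}\le C\,\mathcal PF(y)\,\mathcal P'G(y).\tag{11}$$

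Third, for all $w\in A_2(Y)$, the linear maps $\Lambda,\Lambda'$ are bounded from $L^2(w)$ to $L^2(w;\ell^2)$, and the maps $\mathcal P,\mathcal P'$ are bounded from $L^2(w;\ell^2)$ to $L^2(w)$. We normalize these four bounds to be $O(1)$.

The tensor product of a $v_1$-dominated map and a $v_2$-dominated map is $(v_1\cup v_2)$-dominated, and the constants multiply. To see this, take tensor products of the linear maps and of the measures. Minkowski's inequality and two applications of (11) give (11) with $\mathcal P_1\mathcal P_2$ and $\mathcal P_1'\mathcal P_2'$. The $L^2(w)$ bounds follow from Fubini's theorem.

**Proposition 5.** *If $U$ is a model operator, then $\Phi_U$ is a sum of $O(1)$ maps, each $\{j\}$-dominated for some parameter $j$, with constant $O_\epsilon(2^{\epsilon(|\mathbf k|+|\mathbf l|)})$.*

*Proof.* In this proof $M^A$ also includes averages in any subset, possibly empty, of the variables $A$. This changes it only on a null set.

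The function $u^0=\sum_\gamma\langle U_\gamma f,g\rangle1_{R_\gamma}/|R_\gamma|$ is unchanged when $(U,f,g)$ is replaced by $(U^t,g,f)$. Since $U^t$ is also a model operator, it suffices to treat $g\,Uf-u^0$.

*Step 1.* Let $E=\mathcal J_0\cup\mathcal J_2$. The function $\phi=Uf$ has a finite Haar expansion in the variables $E$. In each variable $j\in E$ in turn, apply the identity

$$\phi g=\sum_P\Delta_P\phi\,\Delta_Pg+\sum_P\Delta_P\phi\,\langle g\rangle_P+\sum_P\langle\phi\rangle_P\,\Delta_Pg,$$

continuing each time with the first sum only. All these sums are finite.

At stage $j$, the second sum has coefficients

$$\sum_H(\Delta_{H\times P}\phi)_P\,\langle\Delta_Hg\rangle_P,$$

where $H$ runs over dyadic rectangles in the variables already treated. Take $\Lambda f=(\Delta_{H\times P}Uf)$ and $\Lambda'g=(\Delta_Hg)$. By Cauchy–Schwarz, the left side of (11) is at most $\|M^jF\|_{\ell^2}\|M^jG\|_{\ell^2}$. After normalizing $\Lambda$ by the bound for $U$, this term is $\{j\}$-dominated with the required constant. The third sum is symmetric.

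*Step 2.* What remains of $g\,Uf$ is $\sum_\gamma u_\gamma$, where $u_\gamma=U_\gamma f\cdot\Delta_{J\times K''}g$. The function $u_\gamma$ is supported in $R_\gamma$ and has integral $\langle U_\gamma f,g\rangle$. Let $E^j_\gamma$ be the averaging operator on the $j$-th side $R_\gamma^j$ of $R_\gamma$. Then

$$\sum_\gamma u_\gamma-u^0=\sum_j\Psi_j,\qquad\Psi_j=\sum_\gamma\Big(\prod_{i<j}E_\gamma^i\Big)(1-E^j_\gamma)u_\gamma .$$

For a cube $P$ in the variable $j$,

$$(\Psi_j)_P=\sum_{\gamma:\,P\subset R^j_\gamma}\Big(\prod_{i<j}E^i_\gamma\Big)(u_\gamma)_P.\tag{12}$$

There are three cases.

* If $j\in\mathcal J_0$, then in $y_j$ the function $u_\gamma$ is supported on the $j$-th side of $J$ and is constant on its children. Only cubes $P$ between that side and $R^j_\gamma$ contribute. For fixed $K$ and $y_j$, at most $|\mathbf l|+1$ cubes $P\ni y_j$ occur.
* If $j\in\mathcal J_2$, then for the same reason only $P=R^j_\gamma$ contributes.
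* If $j\in\mathcal J_1$, then $U_\gamma f$ is constant in $y_j\in P$. In (12) we may therefore replace $\Delta_{J\times K''}g$ by $\Delta_{J\times K''\times P}g$.

Take $\Lambda f=(\Delta_{I\times K'}f)$. Take $\Lambda'g=(\Delta_{J\times K''}g)$ in the first two cases and $\Lambda'g=(\Delta_{J\times K''\times P}g)$ in the third. In the third case, $G$ and $\tilde G$ below carry the extra index $P$.

Then (12) has the form (10). For $y_j\in P$, the contribution of $\gamma$ to the integral in (11) is at most

$$c_\gamma(F)\,1_{R_\gamma}\cdot\mathcal E\big(1_JM^{\mathcal J_1\cup\mathcal J_2}G_{J\times K''}\big).$$

Here $\mathcal E$ is an average in some of the variables $\mathcal J_0$, over a rectangle containing the point. It is determined by $K$, together with $P$ in the first case.

Sum over all $\gamma$ with a given $K$. Cauchy–Schwarz in $K''$, Minkowski's inequality and the disjointness of the rectangles $J$ bound the sum by

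$$\Gamma_KF\cdot M^{\mathcal J_0}\tilde G_K,\qquad\tilde G_K=\Big(\sum_{J^{(\mathbf l)}=K}\sum_{K''}\big(M^{\mathcal J_1\cup\mathcal J_2}G_{J\times K''}\big)^2\Big)^{1/2}.$$

In the first two cases, bound the $\ell^2$ sum over $P$ in (11) by the $\ell^1$ sum, which costs at most a factor $|\mathbf l|+1$. In the third case keep the $\ell^2$ sum. Cauchy–Schwarz in $K$ now bounds the left side of (11) by

$$(|\mathbf l|+1)\,\Gamma F\cdot\|M^{\mathcal J_0}\tilde G\|_{\ell^2}.$$

Lemma 4 completes the proof. ∎

### Common reduction for (b), (c) and (d)

Number the operators so that $T_1,\dots,T_N$ are the one-parameter factors not assumed to be CZOs. Write $\mathbb R^d=X\times Y$, where $X$ carries their variables, and put $\Phi_X=\Phi_{T_1}\otimes\dots\otimes\Phi_{T_N}$.

By the representation theorem and Proposition 5, it suffices to prove

$$|\langle b,u\rangle|\lesssim\|f\|_{L^p(\mu)}\|g\|_{L^{p'}(\lambda')},\qquad u=(\Phi_X\otimes\Psi)(f,g).\tag{13}$$

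Here $f,g$ are step functions, $\Psi$ is $v$-dominated with constant $1$, and $v$ contains one parameter from each CZO. By (10),

$$u_P(\cdot,z)=\iint\Phi_X\big(\Lambda f(\cdot,a),\Lambda'g(\cdot,a')\big)\,d\sigma_{P,z}(a,a').\tag{14}$$

Hence, by (11),

$$S^vu\le\sum_{A\subset\{1,\dots,N\}}\mathcal P|\Lambda T_Af|\cdot\mathcal P'|\Lambda'T^t_{A^c}g|.\tag{15}$$

We will use two observations.

**(O1)** Let $1\le r<2$. Suppose $\mathcal A$ acts on functions on $X$, takes nonnegative values, and is bounded on $L^2(w)$ for all $w\in A_{2/r}(X)$. Then $f\mapsto\mathcal P\mathcal A\Lambda f$ is bounded on $L^q(w)$ for all $q>r$ and $w\in A_{q/r}(X\times Y)$.

For $q=2$ this is Fubini's theorem. The general case follows by extrapolating the $r$-th powers.

**(O2)** Let $\varphi=\sum_P|P|^{1/2}h_P\otimes\varphi_P$ be a test function for (2), using the grid $\mathcal D^\xi$ in $X$. Suppose that for some fixed $q$, all $P,z$ and all $w\in A_\infty(X)$,

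$$\|S_\xi\varphi_P(\cdot,z)\|_{L^q(w)}\lesssim\|N_P(\cdot,z)\|_{L^q(w)}.$$

Then $|\langle b,\varphi\rangle|\lesssim\|(\sum_P1_PN_P^2)^{1/2}\|_{L^1(\nu)}$.

To see this, apply $A_\infty$ extrapolation on $X$ with the weight $\nu(\cdot,y)$, integrate in $y$, and use (2).

## 6. Proof of Theorem 1(b)

If $N=0$, then (13) follows from (2), (15), (O1) and Hölder's inequality. This already recovers [ALMV].

Let $N=1$ and $T=T_1$. Choose $1<r<\min(p,p')$ with $\mu\in A_{p/r}$ and $\lambda'\in A_{p'/r}$. Set

$$\gamma_{Q,P}(z)=\iint\gamma_Q\big(\Lambda f(\cdot,a),\Lambda'g(\cdot,a')\big)\,d|\sigma_{P,z}|,\qquad N_P(x,z)=\sum_Q\gamma_{Q,P}(z)1_Q(x).$$

By Proposition 3 and (11),

$$\Big(\sum_P1_PN_P^2\Big)^{1/2}\le2\,\mathcal P(W_T\Lambda f)\cdot\mathcal P'(W_{T^t}\Lambda'g).\tag{16}$$

Let $a_{Q,P}(\cdot,z)$ be the function in (8) associated with $\beta=b_P(\cdot,z)$. By (14) and Proposition 3,

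$$|\langle b,u\rangle|=\Big|\sum_P|P|\int\langle b_P(\cdot,z),u_P(\cdot,z)\rangle\,dz\Big|\lesssim\sum_{P,Q}|P|\int\gamma_{Q,P}(z)\,\langle b_P(\cdot,z),a_{Q,P}(\cdot,z)\rangle\,dz .$$

All terms on the right are nonnegative. By monotone convergence we may keep finitely many $P,Q$, restrict $z$ to a bounded set, and truncate $\gamma_{Q,P}$.

Group the cubes $Q$ according to the grid $\xi$ in (8). The right side becomes $\sum_\xi\langle b,\varphi^\xi\rangle$, where $\varphi^\xi_P=\sum_Q\gamma_{Q,P}\,a_{Q,P}$, summed over that group. By (8),

$$\|S_\xi\varphi_P^\xi(\cdot,z)\|_{L^1(w)}\lesssim\|N_P(\cdot,z)\|_{L^1(w)}\qquad(w\in A_\infty(X)).$$

Now (O2), (16), Hölder's inequality and (O1) give (13). ∎

## 7. Interpolation and proof of Theorem 1(c)

Given $1<p_0<\infty$ and $\theta<1$ close to $1$, define $p_1,p_2,s$ by

$$\frac1p=\frac{1-\theta}{p_0}+\frac\theta{p_1},\qquad\frac1{p'}=\frac{1-\theta}{p_0}+\frac\theta{p_2},\qquad\frac1s=\frac1{p_1}+\frac1{p_2}.$$

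Put $w_1=\mu^{p_1/(p\theta)}$ and $w_2=(\lambda')^{p_2/(p'\theta)}$, so that $w_1^{1/p_1}w_2^{1/p_2}=\nu^{1/\theta}$. By the reverse Hölder inequality we can fix $\theta$ so that $w_i\in A_{p_i}$. This choice depends only on $p_0,p,d$ and the bounds for $[\mu]_{A_p}$ and $[\lambda]_{A_p}$. Note that $s>1$ if $p_0<2$.

**Lemma 6.** *Suppose that, at almost every point, $\mathcal N(f,g)$ is a seminorm of $f\otimes g$. Suppose that for step functions*

$$\|\mathcal N(f,g)\|_{p_0/2}\le C_0\|f\|_{p_0}\|g\|_{p_0},\qquad\|\nu^{1/\theta}\mathcal N(f,g)\|_s\le C_1\|f\|_{L^{p_1}(w_1)}\|g\|_{L^{p_2}(w_2)}.$$

*Then $\|\mathcal N(f,g)\|_{L^1(\nu)}\lesssim C_0^{1-\theta}C_1^\theta\,\|f\|_{L^p(\mu)}\|g\|_{L^{p'}(\lambda')}$.*

*Proof.* This is the Stein–Weiss argument. Normalize $\|f\|_{L^p(\mu)}=\|g\|_{L^{p'}(\lambda')}=1$. Take a dyadic mesh on whose cells $f$ and $g$ are constant, and let $\tilde\mu$ be the geometric mean of $\mu$ on each cell. Set

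$$f_\zeta=\operatorname{sgn}f\cdot(|f|^p\tilde\mu)^{(1-\zeta)/p_0+\zeta/p_1}\,\tilde\mu^{-\zeta/(p\theta)},$$

and define $g_\zeta$ analogously. These are step functions, with $f_\theta=f$ and $g_\theta=g$. Jensen's inequality gives $\|f_{it}\|_{p_0}\le1$. Since $w_1\in A_\infty$, its arithmetic and geometric means are comparable, so $\|f_{1+it}\|_{L^{p_1}(w_1)}\lesssim1$. The same holds for $g$.

At almost every point, $\log\mathcal N(f_\zeta,g_\zeta)$ is subharmonic and bounded above on the strip $0\le\operatorname{Re}\zeta\le1$. By Jensen's inequality, $\mathcal N(f,g)\le N_0^{1-\theta}N_1^\theta$. Here $N_0$ and $N_1$ are the $L^{p_0/2}$ and $L^s$ means of $\mathcal N(f_\zeta,g_\zeta)$ on the two boundary lines, with respect to normalized harmonic measure. Hölder's inequality and Fubini's theorem give

$$\int\mathcal N(f,g)\,\nu\le\|N_0\|_{p_0/2}^{1-\theta}\|\nu^{1/\theta}N_1\|_s^\theta\lesssim C_0^{1-\theta}C_1^\theta.\qquad∎$$

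**Proof of (c).** Suppose first that $T_1,\dots,T_N$ are one-parameter model operators $U_i$, with total complexity $c$. Let $\mathcal N(f,g)$ be the square function of $u$ in the variables of $X$ and $v$. Take $p_0=4$.

By Proposition 5 and (O1), the second hypothesis of Lemma 6 holds with $C_1\lesssim_\epsilon2^{\epsilon c}$. By orthogonality and (15),

$$\|\mathcal N(f,g)\|_2=\|S^vu\|_2\lesssim\sum_A\|U_Af\|_4\|U^t_{A^c}g\|_4 .$$

Interpolating each $U_i$ and $U_i^t$ between $L^2$ and $L^8$ gives $C_0\lesssim_\epsilon2^{\epsilon c}\prod_i\|U_i\|_{2\to2}^{1/3}$. By (2) and Lemma 6, inequality (13) holds with constant

$$C_\epsilon\,2^{\epsilon c}\prod_i\|U_i\|_{2\to2}^{\eta},\qquad\eta=\frac{1-\theta}3.\tag{17}$$

We now use two published facts.

1. By [HRT, §3], a rough singular integral is a sum $\sum_{n\ge0}T^{(n)}$ of convolution operators, convergent in operator norm on each $L^q$, $1<q<\infty$. They satisfy $\|T^{(n)}\|_{2\to2}\lesssim2^{-c_0n}$ for some $c_0>0$. Their kernels have size constant $O(1)$ and modulus of continuity $O(\min(1,2^nt))$. Thus $T^{(n)}$ is a $\delta$-Hölder CZO with constant $O(2^{\delta n})$, for every $0<\delta<1$.

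2. For a convolution operator the paraproducts in Hytönen's representation [H] vanish. The representation reads $T^{(n)}=c_\delta\,\mathbb E\sum_{\mathbf k,\mathbf l}V^{\mathbf k,\mathbf l}$, where
$$V^{\mathbf k,\mathbf l}f=\sum\langle T^{(n)}h_I,h_J\rangle\langle f,h_I\rangle h_J .$$
The sum is over pairs whose smallest common ancestor is $K=I^{(\mathbf k)}=J^{(\mathbf l)}$ and whose smaller cube is good, with a fixed convention for ties. Moreover $V^{\mathbf k,\mathbf l}=\alpha U$, where $U$ is a model operator and $\alpha=C_\delta2^{\delta n-\delta'(\mathbf k+\mathbf l)}$ for some $\delta'=\delta'(\delta,d)>0$.

The blocks of $V^{\mathbf k,\mathbf l}$ with different $K$ act between mutually orthogonal subspaces. Split each block according to the children of $K$ that contain $I$ and $J$. This writes it as a sum of $O(1)$ compressions of $T^{(n)}$ by orthogonal projections. Hence $\alpha\|U\|_{2\to2}\lesssim2^{-c_0n}$.

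By (17), each rough factor therefore contributes at most a constant times

$$\sum_{n,\mathbf k,\mathbf l}\big(2^{\delta n-\delta'(\mathbf k+\mathbf l)}\big)^{1-\eta}\,2^{-c_0\eta n}\,2^{\epsilon(\mathbf k+\mathbf l)}.$$

The exponent $\eta$ does not depend on $\delta$ or $\epsilon$. Choose $\delta<c_0\eta$ and then $\epsilon<(1-\eta)\delta'$. The series converges. ∎

## 8. Proof of Theorem 1(d)

Following the idea of Coifman, Lions, Meyer and Semmes [CLMS], we estimate a smooth maximal function of $\Phi_X(f,g)$.

For a standard dyadic cube $I$ with lower corner $c_I$, put

$$\chi_I(x)=\prod_l\Big(1-\frac{|x_l-c_{I,l}|}{\ell(I)}\Big)_+,\qquad\varphi_I=\frac{\chi_I}{|I|}.$$

These functions are supported in $3I$. For a dyadic rectangle $R\subset X$, let $\varphi_R$ be the tensor product, and define

$$\mathbf Mu=\sup_R1_{7R}\,|\langle u,\varphi_R\rangle| .$$

Let $\mathsf P_Lu=\sum_R|R|\langle u,\varphi_R\rangle\varphi_R$, summed over the rectangles with all sides $2^{-L}$. For $u\in L^q$ with $1\le q<\infty$, we have $\mathsf P_Lu\to u$ in $L^q$.

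### The maximal function controls the square function

The next lemma is a weighted $N$-parameter relative of theorems of Gundy–Stein [GS], Brossard [Br] and Merryfield [Me]. The idea of summing by parts against a cutoff comes from those works.

**Lemma 7.** *Let $u\in L^4(X)$ be supported in $\{|x|_\infty\le2^L\}$ and have mean zero in each variable. Then $\mathsf P_Lu=\sum_\xi u^\xi$, where*

$$\|S_\xi u^\xi\|_{L^2(w)}\lesssim\|\mathbf Mu\|_{L^2(w)}\qquad(w\in A_\infty(X)),$$

*uniformly in $L$. Each $u^\xi$ depends linearly on $u$. It is a finite sum of bounded functions supported in rectangles of $\mathcal D^\xi$ and having mean zero in each variable.*

*Proof.* *One variable.* The hat functions satisfy $\varphi_I=\sum_{I'}\pi(I,I')\varphi_{I'}$. Here $\ell(I')=\ell(I)/2$, and each coordinate of $c_{I'}-c_I$ is $0$ or $\pm\ell(I')$. The number $\pi(I,I')$ is the product over coordinates of $\frac12$ or $\frac14$, respectively. We have

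$$\sum_{I'}\pi(I,I')=1,\qquad\sum_I|I|\,\pi(I,I')=|I'|.\tag{18}$$

Call such a pair $e=(e^-,e^+)=(I,I')$ an *edge*, and put $|e|=|I|\pi(I,I')$ and $\psi_e=\varphi_{I'}-\varphi_I$. Call a cube $e=I$ of side $2^L$ a *root*, and put $e^-=I$, $|e|=|I|$ and $\psi_e=\varphi_I$. Let $\mathcal G$ consist of the roots and the edges with $2^{-L}<\ell(e^-)\le2^L$. Write $u[I]=\langle u,\varphi_I\rangle$ and $u[e]=\langle u,\psi_e\rangle$.

By (18) and telescoping,

$$\mathsf P_Lu=\sum_{e\in\mathcal G}|e|\,u[e]\,\psi_e.\tag{19}$$

Since $\|\mathsf P_L\|_{2\to2}\le1$ for every $L$, this implies Bessel's inequality $\sum_{\text{edges}}|e|\,|u[e]|^2\le\|u\|_2^2$.

Let $u,\omega\in L^4$. Fix $I$, and let $\mathbb E$ denote the average over the edges $e=(I,I')$ with weights $\pi(I,I')$. Put

$$D=u[I']\omega[I']-u[I]\omega[I]=\omega[I]u[e]+u[I']\omega[e].$$

Since $\mathbb Eu[e]=\mathbb E\omega[e]=0$, we have $\mathbb ED=\mathbb E\,u[e]\omega[e]$. Therefore

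$$\begin{aligned}\mathbb E|u[I']\omega[I']|^2-|u[I]\omega[I]|^2&=\mathbb E|D|^2+2\operatorname{Re}\Big(\overline{u[I]\omega[I]}\;\mathbb E\,u[e]\omega[e]\Big)\\&\ge\tfrac14\,\mathbb E|\omega[I]u[e]|^2-\mathbb E|u[I']\omega[e]|^2-4\,\mathbb E|u[I]\omega[e]|^2 .\end{aligned}$$

Multiply by $|I|$ and sum over all $I$ with $\ell(I)\le2^L$. The left side telescopes by (18), and we obtain

$$\sum_{e\in\mathcal G}|e|\,|u[e]|^2|\omega[e^-]|^2\le4\int|u\omega|^2+16\sum_{\pm}\sum_{\text{edges}}|e|\,|u[e^\pm]|^2|\omega[e]|^2.\tag{20}$$

*Several variables.* Now let $e$ range over $N$-tuples of elements of $\mathcal G$. Apply (20) in each variable in turn. The left side of (20) is then bounded by a constant times a finite sum of terms

$$\int\sum_{e_A}|e_A|\,|\langle u,\varphi_{e_A^\pm}\rangle_A|^2\,|\langle\omega,\psi_{e_A}\rangle_A|^2\,dx_{A^c}.$$

Here $A\subset\{1,\dots,N\}$, the tuple $e_A$ consists of edges, and a sign is fixed in each variable of $A$.

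In one variable, $\psi_e$ is supported in both $7e^-$ and $7e^+$. By Lebesgue differentiation, the following holds for almost every $x_{A^c}$: if $|\langle u,\varphi_{e_A^\pm}\rangle_A|>t$, then $\psi_{e_A}$ is supported in the corresponding slice of $\{\mathbf Mu>t\}$. The layer cake formula and Bessel's inequality therefore bound each term by

$$\int_0^\infty2t\int_{\{\mathbf Mu>t\}}|\omega|^2\,dx\,dt=\int(\mathbf Mu)^2|\omega|^2 .$$

Let $\omega$ increase to $w^{1/2}$. Since $w\in A_\infty$, we have $\langle w^{1/2},\varphi_R\rangle^2\gtrsim\langle w\rangle_R$. Thus

$$\sum_e|u[e]|^2\,w(e^-)\lesssim\int(\mathbf Mu)^2w.\tag{21}$$

*Passing to dyadic grids.* In each variable, $\sum_{\text{roots}}|I|\,u[I]=\int u=0$. So in (19) we may replace the function $\psi_I=\varphi_I$ attached to a root by $\varphi_I-\varphi_{I_0}$, where $I_0$ is the root with corner $0$. Only roots with $|c_I|_\infty\le2^L$ have nonzero coefficients.

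Hence $\mathsf P_Lu=\sum_eu[e]\,\alpha_e$, a finite sum. Each $\alpha_e$ is a tensor product of mean-zero functions supported in $5e_i^-$, with Lipschitz constants $O(1/\ell(e_i^-))$. Choose $\tilde R_e\in\mathcal D^\xi$ containing $5e^-$ and with comparable sides. Group the terms according to $\xi$ to define $u^\xi$.

For $R\in\mathcal D^\xi$, the coefficient $|R|^{-1/2}\langle\alpha_e,h_R\rangle$ vanishes unless $R\subset\tilde R_e$. In that case it is $O\big(\prod_i\ell(R_i)/\ell(\tilde R_{e,i})\big)$. Each rectangle equals $\tilde R_e$ for $O(1)$ tuples $e$. Young's inequality in the scale parameters gives

$$S_\xi u^\xi\lesssim\Big(\sum_e|u[e]|^21_{\tilde R_e}\Big)^{1/2}.$$

The lemma follows from (21) and the doubling property of $w$. ∎

### A gain below the exponent 2

**Lemma 8.** *There are $r\in(1,2)$, depending only on the dimensions, and operators $\mathcal A,\mathcal A'$ bounded on $L^2(w)$ for all $w\in A_{2/r}(X)$, such that $\mathbf M\Phi_X(f,g)\lesssim\mathcal Af\cdot\mathcal A'g$.*

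*Proof.* Fix $q>2$ with $d(1/q'-1/q)<1$. Define $r$ by

$$\frac1q+\frac{2N-1}r=N.\tag{22}$$

Then $q'\le r<2$. In this proof $W_T$ is formed with the exponent $q'$.

*One variable.* Write $[\chi_I,T]=A_I+B_I^t$, where

$$A_I=1_{7I}[\chi_I,T],\qquad B_I=-\chi_IT^t1_{(7I)^c}.$$

We claim that

$$\|A_If\|_{q,7I}\lesssim\inf_{7I}W_Tf,\qquad\|B_Ig\|_{q,7I}\lesssim\inf_{7I}W_{T^t}g.\tag{23}$$

For $B_I$, and for $A_I1_{(7I)^c}=\chi_IT1_{(7I)^c}$, this follows from (5) with $Q=3I$ and the $A_1$ property. It remains to treat $1_{7I}[\chi_I,T]1_{7I}$.

Partition $7I\times7I$, off the diagonal, into products $P\times P'$ of non-touching dyadic cubes of side $2^{-j}\ell(I)$, $j\ge0$, whose parents touch if $j\ge1$. Each cube has $O(1)$ partners, and $\chi_I$ oscillates by $O(2^{-j})$ on $P\cup P'$. Subtract a constant from $\chi_I$ in each block and use (4). The sum of the blocks of level $j$ then has $L^{q'}\to L^q$ norm $O(2^{-j}|P|^{1/q-1/q'})$.

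By the choice of $q$, these norms sum to $O(|I|^{1/q-1/q'})$. The remainder after level $j$ consists of touching pairs and has $L^2$ norm $O(2^{-j})$. This proves (23).

Next, $A_I=\chi_IT-1_{7I}T\chi_I$, and $T$ is bounded on $L^r(L^q)$ by extrapolation. Hence, for scalar or $L^q$-valued $F$,

$$\|A_IF\|_{r,7I}\lesssim\|TF\|_{r,7I}+\|F\|_{r,7I}.\tag{24}$$

The same holds for $B_I=-\chi_IT^t+\chi_IT^t1_{7I}$, with $T^t$ in place of $T$.

*Several variables.* For $R=I_1\times\dots\times I_N$,

$$\langle\Phi_X(f,g),\varphi_R\rangle=\sum_{E\subset\{1,\dots,N\}}\frac1{|R|}\int_{7R}HH',\qquad H=\prod_{i\in E}A_{I_i}f,\quad H'=\prod_{i\notin E}B_{I_i}g .$$

Define $\mathcal Af=\sum_{i,D}M_rW_{T_i}T_Df$, summed over $1\le i\le N$ and $D\subset\{1,\dots,N\}$. Define $\mathcal A'$ in the same way with the transposes. Both have the required weighted bounds.

All norms below are normalized norms on $7R$. By (24), $\|H\|_r\lesssim\inf_{7R}\mathcal Af$.

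Let $i\in E$. Apply (24) in the variables $E\setminus\{i\}$, with values in $L^q_{x_i}$, and then apply (23) in $x_i$. This gives

$$\big\|\,\|H\|_{L^q_{x_i}}\big\|_{L^r}\lesssim\inf_{7R}\mathcal Af .$$

By Minkowski's inequality, the left side dominates the mixed norm taken in the fixed order $x_1,\dots,x_N$, with exponent $q$ in $x_i$ and $r$ elsewhere. The corresponding bounds hold for $H'$ and $\mathcal A'g$, with the improved exponent available when $i\notin E$.

Thus, for every $i$, the product $HH'$ has mixed norm $\lesssim\inf_{7R}\mathcal Af\cdot\inf_{7R}\mathcal A'g$, with reciprocal exponent $1/q+1/r$ in $x_i$ and $2/r$ in the other variables. By (22), these reciprocal exponents average to $1$ in each variable as $i$ varies. Hölder's inequality for mixed norms, applied to $|HH'|=\prod_{i=1}^N|HH'|^{1/N}$, gives the same bound for $\langle|HH'|\rangle_{7R}$. ∎

### Conclusion

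For $u$ as in (13), put

$$\mathcal N(f,g)=\Big(\sum_P1_P\,(\mathbf Mu_P)^2\Big)^{1/2}.$$

We have $\langle b,u\rangle=\lim_L\langle b,\mathsf P_Lu\rangle$. Apply Lemma 7 to each $u_P(\cdot,z)$ and use (O2). This gives

$$|\langle b,u\rangle|\lesssim\|\mathcal N(f,g)\|_{L^1(\nu)}.$$

Take $r$ from Lemma 8 and fix $p_0\in(r,2)$. By (14), Lemma 8 and (11),

$$\mathcal N(f,g)\lesssim\mathcal P(\mathcal A\Lambda f)\cdot\mathcal P'(\mathcal A'\Lambda'g).$$

By (O1) and Hölder's inequality, the first hypothesis of Lemma 6 holds.

Since $p_0<2$, we have $s>1$. Put $\kappa=\max(s,s')/\theta$. If $\nu^\kappa\in A_2$, and in particular if $\mu=\lambda$, Jensen's inequality gives $\nu^{s/\theta}\in A_s$. The function $\mathbf Mu_P$ is dominated by the strong maximal function of $u_P$ in $X$. The Fefferman–Stein inequality, (15) and (O1) therefore yield

$$\|\nu^{1/\theta}\mathcal N(f,g)\|_s\lesssim\|\nu^{1/\theta}S^vu\|_s\lesssim\|f\|_{L^{p_1}(w_1)}\|g\|_{L^{p_2}(w_2)}.$$

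This is the second hypothesis of Lemma 6. That lemma gives (13), and Theorem 1 is proved. ∎
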